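\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\GG}{\mathbb G}
\newcommand{\z}{\zeta}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ord}{ord}
\newcommand{\id}{\mathrm{id}}

\title[The normal form for Levi-degenerate hypersurfaces]
{A short proof of the normal form theorem for everywhere
Levi-degenerate hypersurfaces in $\CC^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

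\begin{abstract}
Everywhere $2$-nondegenerate real-analytic hypersurfaces in $\CC^3$ have a complete convergent normal form, found by Kol\'a\v r and Kossovskiy. We give a short self-contained proof of their theorem. A generating function reduces the homological equation to quadratures. The formal normalizations at all points of the hypersurface then form a $10$-dimensional analytic family, and a dimension count shows that translation along the transverse axis is a vector field on this family. Its flow gives convergence along the axis, and a formula in terms of Segre varieties recovers the whole normalizing map.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Historical background}
The local classification of real hypersurfaces under biholomorphic maps goes back to Poincar\'e \cite{Po}. The Levi-nondegenerate case was settled by Cartan \cite{Ca}, Tanaka \cite{Ta}, and Chern and Moser \cite{CM}. Moser's solution is a normal form for the defining equation, unique up to the stability group of a quadric. He proves convergence by straightening a special curve, called a \emph{chain}, and then changing coordinates several times along it.

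Hypersurfaces whose Levi form degenerates at every point, but whose symmetry algebras have finite dimension, first occur in $\CC^3$. A hypersurface $M\subset\CC^3$ is \emph{everywhere $2$-nondegenerate} if at each point it has Levi rank one and is $2$-nondegenerate in the sense of \cite{BER}. The basic example is the tube over the light cone. In coordinates $Z=(z,\z,w)$, $w=u+iv$, it has the local realization \cite{GM,FK}
\begin{equation}\label{model}
C:\quad v=P(z,\z,\bar z,\bar\z):=\frac{|z|^2+\re(z^2\bar\z)}{1-|\z|^2}.
\end{equation}
For this class, Ebenfelt \cite{Eb} found a partial formal normal form. Absolute parallelisms were constructed by Isaev--Zaitsev \cite{IZ}, Medori--Spiro \cite{MS} and Merker--Pocchiola \cite{MP}.

The analogue of Moser's theorem is due to Kol\'a\v r and Kossovskiy \cite{KK}. They give $\z$ weight zero, so that $C$ becomes homogeneous, and solve the homological equation through more than twenty coefficient identities. Their convergence proof has eight steps, each of which must be checked against the earlier ones, and includes a construction of chains. A second, very detailed proof was given by Foo, Merker and Ta \cite{FMT}. They find the chains by prolongation to jets of curves, and they also normalize step by step. Other routes to convergence of normal forms are the big denominator method of Lamel--Stolovitch \cite{LS}, for Levi-nondegenerate manifolds, and the general criterion of Olver--Sabzevari--Valiquette \cite{OSV}, which rests on involutivity and the Cartan--K\"ahler theorem.

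\subsection{Overview of the proof}
We prove the main theorem of \cite{KK} in full, without constructing chains and without a succession of partial normalizations. The only analytic tools are the implicit function theorem and Cauchy's theorem for ordinary differential equations. There are three simplifications.

First, we encode a vector field by a generating function, in the manner of Lie. One substitution then turns the homological equation into the triangular system \eqref{system}.

Second, the normal form conditions say that a certain series lies in a monomial ideal, which is stable under $\partial_u$. So $\partial_w$ solves the linearized normalization problem. That problem has at most $10$ independent solutions, and the formal normalizations depend on $10$ parameters. Hence $\partial_w$ comes from an analytic vector field on the parameter space, and this gives convergence in $w$.

Third, the normalizing map can be read off from the Segre varieties once three vector functions of $w$ are known. The same formula provides the preliminary coordinates needed in the formal theory.

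Several ideas are borrowed. The weights, the normal form conditions and the outline of the formal theory come from \cite{KK}, following \cite{CM}. In particular, Propositions \ref{perturb}, \ref{initial} and \ref{homological} are versions of statements in \cite{KK}, proved afresh here; for the first of them in higher dimension, see \cite{GKS}. The idea of drawing an analytic differential equation from a \emph{formal} normal form is Zaitsev's. It is used in \cite{KZ15,KZ19,KK} to select the chain, and here we apply it to the whole map. Recovering a map from jets of Segre varieties is a standard device \cite{BER}. The first order equation in Lemma \ref{cross} appears in the work of Merker and Nurowski \cite{MN}.

\subsection{The normal form theorem}

\begin{definition}[\cite{KK}]
A formal or analytic real hypersurface is \emph{in normal form} if it is given by $v=P+\Phi$, where
\[
\Phi=\sum_{k+l+\alpha+\beta\ge5}\Phi_{kl\alpha\beta}(u)\,z^k\z^l\bar z^\alpha\bar\z^\beta
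\]
is real and satisfies
\begin{equation}\label{nf}
\begin{gathered}
\Phi_{kl00}=\Phi_{kl10}=\Phi_{kl20}=0\qquad(k,l\ge0),\\
\Phi_{3001}=\Phi_{4001}=\Phi_{3011}=\Phi_{4011}=\Phi_{3030}=0.
\end{gathered}
\end{equation}
An invertible map $H=(f,g,h):(\CC^3,p)\to(\CC^3,0)$ is a \emph{normalizing transformation} for $(M,p)$ if $H(M)$ is in normal form.
\end{definition}

As we recall in Section \ref{sec:model}, an everywhere $2$-nondegenerate germ can be written as
\begin{equation}\label{germ}
v=|z|^2+\re(z^2\bar\z)+\cdots,
\end{equation}
where the dots have degree at least $4$ if $u$ is counted twice. In such coordinates we put
\[
J(H):=\bigl(f_z,\ f_w,\ \tfrac12\re h_{ww}\bigr)(0),\qquad
\GG:=\CC^*\times\CC\times\RR .
\]
Let $K_p$ be the Levi kernel at $p$. Let $G$ be the stability group of the model, that is, the group of biholomorphic automorphisms of the germ $(C,0)$.

\begin{theorem}[Kol\'a\v r--Kossovskiy]\label{main}
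Let $M\subset\CC^3$ be a real-analytic everywhere $2$-nondegenerate hypersurface and let $p\in M$.

{\rm(a)} The germ $(M,p)$ has a biholomorphic normalizing transformation. Such a transformation $H=(f,g,h)$ is determined by the map that $dH_p$ induces on $T_pM/K_p$, together with the second derivative of $h$ at $p$ in a direction transverse to the complex tangent.

{\rm(b)} In any coordinates \eqref{germ}, $J$ is a bijection from the set of normalizing transformations onto $\GG$. The group $G$ has dimension $5$ and acts simply transitively on this set from the right. The factorization
\[
H=\tilde H\circ\psi,\qquad \psi\in G,\quad J(\tilde H)=(1,0,0),
\]
is a one-to-one correspondence between normalizing transformations $H$ and elements $\psi$ of $G$.
\end{theorem}

We also recover the fact that every formal normalizing transformation converges (Theorem \ref{converge}).

\section{The formal normal form}

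All series and maps in this section are formal unless stated otherwise. The weights are
\[
[z]=[\bar z]=1,\qquad[\z]=[\bar\z]=0,\qquad[w]=[\bar w]=[u]=[v]=2 .
\]
We write $O_k$ for a series whose monomials have weight at least $k$, and $O(k)$ for one whose monomials have ordinary degree at least $k$. A triple $X=(f,g,h)$ is identified with the vector field $f\partial_z+g\partial_\z+h\partial_w$. It has weight $m$ if $f,g,h$ have weights $m+1,m,m+2$. For a series $\tau(Z,\bar Z)$, the restriction $\tau|_C$ is obtained by setting $w=u+iP$ and $\bar w=u-iP$.

\subsection{The model and its stability group}\label{sec:group}
We have $P_z=(\bar z+z\bar\z)/(1-|\z|^2)$, and
\begin{equation}\label{ident}
P_\z=\tfrac12P_z^2,\qquad P_{\bar z}=z+\z P_z,\qquad P=\re(zP_z).
\end{equation}
The \emph{generating function} of $X=(f,g,h)$ is the following polynomial in an auxiliary variable $q$:
\[
A(z,\z,w;q):=\tfrac i2h+fq+\tfrac12gq^2 .
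\]
By \eqref{ident}, the \emph{homological operator} is
\begin{equation}\label{L}
\cL X:=\bigl((X+\bar X)(P-v)\bigr)\big|_C=2\re A(z,\z,u+iP;P_z).
\end{equation}
It sends fields of weight $m$ to series of weight $m+2$, and its kernel consists of the infinitesimal automorphisms of $C$.

\begin{lemma}\label{twojet}
An equivalence $(f,g,h)$, fixing $0$, between two hypersurfaces of the form $v=|z|^2+\mathrm{const}\cdot u^2+O(3)$ satisfies
\begin{equation}\label{jet}
f=\lambda z+aw+O(2),\qquad h=|\lambda|^2w+2i\lambda\bar a\,zw+\mu w^2+O(3)
\end{equation}
for some $\lambda\in\CC^*$ and $a,\mu\in\CC$.
\end{lemma}

\begin{proof}
The tangent plane $v=0$ is preserved, so $h=\nu w+h^{(2)}+O(3)$ with $\nu\in\RR^*$ and $h^{(2)}$ quadratic. Let $\lambda z+\lambda_1\z+aw$ be the linear part of $f$. The quadratic terms of the mapping identity are
\[
\nu|z|^2+\im h^{(2)}(z,\z,u)=|\lambda z+\lambda_1\z+au|^2+\mathrm{const}\cdot u^2 .
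\]
They give $\lambda_1=0$, $\nu=|\lambda|^2$ and the stated form of $h^{(2)}$.
\end{proof}

Substitution shows that the invertible maps of the form \eqref{jet} make up a group, and that $J=(\lambda,a,\re\mu)$ is a homomorphism from it onto $\GG$, with the group law
\[
(\lambda,a,r)(\lambda',a',r')=\bigl(\lambda\lambda',\ \lambda a'+|\lambda'|^2a,\
|\lambda|^2r'+|\lambda'|^4r-2|\lambda'|^2\im(\lambda\bar aa')\bigr).
\]
(This is the stability group of the sphere in $\CC^2$; compare \cite{BK}.) We claim that
\begin{equation}\label{onto}
J(G)=\GG .
\end{equation}
The scalings $\Lambda_\lambda:=(\lambda z,(\lambda/\bar\lambda)\z,|\lambda|^2w)$ belong to $G$ and have $J=(\lambda,0,0)$. On $C$, with $q=P_z$, the identities \eqref{ident} show that $w-izq$ is real and $z+\z q=\bar q$. So the generating functions
\[
(w-izq)\bigl(aq-\bar a(z+\z q)\bigr),\qquad \tfrac i2r(w-izq)^2\qquad(a\in\CC,\ r\in\RR)
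\]
are purely imaginary there. They define infinitesimal automorphisms of weights $1$ and $2$ which vanish at $0$. Their time-one flows have $J=(1,a,*)$ and $J=(1,0,r)$. These three kinds of elements generate $\GG$, which proves \eqref{onto}.

\subsection{Approximation by the model}\label{sec:model}
We first recall how \eqref{germ} is obtained \cite{Eb}, counting $u$ and $w$ twice in this paragraph. Since the Levi rank is one, we may assume that $v=|z|^2+F+\cdots$ with $F$ of degree $3$. Adding terms of degree $3$ to $w$ and of degree $2$ to $z$ reduces $F$ to $\re(\bar\z\,\varphi(z,\z))$, where $\varphi$ is a quadratic form. The Levi determinant begins with a nonzero multiple of $F_{\z\bar\z}=\re\varphi_\z$, so $\varphi$ is a multiple of $z^2$. It is nonzero by $2$-nondegeneracy, and rescaling $\z$ gives \eqref{germ}.

From now on $M$ is given by \eqref{germ}, and $\rho(Z,\bar Z)$ is a real-analytic defining function for it.

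Let $\tau$ be a defining series of a real hypersurface through $0$, and suppose that $\tau|_C=O(2)$. Then $d\tau(0)$ is a multiple of $dv$. So the hypersurface is a graph $v=P+\Phi$ with $\Phi=O(2)$, and $\tau$ is a unit times $P+\Phi-v$. Therefore
\begin{equation}\label{unit}
\tau|_C=\text{unit}\cdot\Phi .
\end{equation}

The Levi degeneracy will be used through the next lemma. Let $\m$ be the ideal generated by $z,\z,\bar z,\bar\z$.

\begin{lemma}\label{cross}
Let $v=P+\Phi$ be formally equivalent to a germ of $M$. If $\Phi|_{\bar\z=0}=O_3$, then $\Phi=O_3$. If moreover $\Phi|_{\bar\z=0}\in\m^5$, then $\Phi\in\m^5$.
\end{lemma}

\begin{proof}
Since $\Phi$ is real, the hypotheses also hold on $\z=0$. Solve the equation for $w$:
\[
w=\theta:=\bar w+2iQ,\qquad Q=P+D(z,\z,\bar z,\bar\z,\bar w).
\]
By \eqref{unit}, $D|_{\bar w=u-iP}$ is a unit times $\Phi$. So we may replace $\Phi$ by $D$ in the hypotheses and the conclusions.

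The Levi determinant is invariant up to a unit, so it vanishes identically. It is a constant multiple of the Jacobian of $(\theta,Q_z,Q_\z)$ with respect to $(\bar z,\bar\z,\bar w)$. The Jacobian of $(Q_z,\theta)$ with respect to $(\bar z,\bar w)$ equals $1$ at the origin. Thus $z,\z,Q_z,\theta,\bar\z$ can serve as variables, and in these variables $Q_\z$ does not depend on $\bar\z$. So $Q_\z=\frac12Q_z^2+E(z,\z,Q_z,\theta)$ for some series $E(z,\z,q,w)$. By \eqref{ident}, this reads
\begin{equation}\label{HJ}
D_\z=\bigl(P_z+\tfrac12D_z\bigr)D_z+E\bigl(z,\z,P_z+D_z,\bar w+2iP+2iD\bigr).
\end{equation}

Set $\bar\z=0$ and give $q$ weight $1$. The last two arguments of $E$ become $q=\bar z+O_2$ and $w=\bar w+2iP+O_3$. This change of variables and its inverse preserve each class $O_k$, so \eqref{HJ} gives $E=O_3$. Under the second hypothesis we have $q\equiv\bar z$ modulo $\m^4$, and \eqref{HJ} also gives $E\in(z,\z,q)^4$.

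Now let $\bar\z$ be free again and write $D=\sum D_n\z^n$. The coefficient of $\z^n$ on the right of \eqref{HJ} is unchanged if $D$ is replaced by $D_0+\dots+D_n\z^n$. If this partial sum is $O_3$ (respectively, in $\m^5$), the right side becomes $O_3$ (respectively, an element of $\m^4$). Then $D_{n+1}\z^{n+1}$ is $O_3$ (respectively, in $\m^5$). Induction from $D_0=D|_{\z=0}$ finishes the proof.
\end{proof}

The following construction will be used twice. Let $p\in M$, and let $\sigma(z,w)$ be a holomorphic germ $(\CC^2,0)\to(\CC^3,p)$ with $\sigma_w(0)$ outside the complex tangent of $M$. By the implicit function theorem, the equation $\rho(Y,\bar\sigma(\bar z,\bar w))=0$ can be solved near $Y=p$ as
\[
\bar w=S^3(Y)-2iS^1(Y)\bar z-iS^2(Y)\bar z^2+O(\bar z^3).
\]
We call $S_\sigma:=(S^1,S^2,S^3)$ the \emph{Segre map} of $\sigma$. It is holomorphic, and it records the $2$-jet of the curve which the Segre variety of $Y$ cuts on $\sigma$.

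Suppose that $\chi$ is an invertible formal map with $\chi(z,0,w)=\sigma(z,w)+O(z^3)$. Substituting $Y=\chi(Z)$, we see that on $\bar\z=0$ the equation of $\chi^{-1}(M)$ is
\begin{equation}\label{segre}
\bar w=S^3\circ\chi-2i(S^1\circ\chi)\bar z-i(S^2\circ\chi)\bar z^2+O(\bar z^3).
\end{equation}
For comparison, on $\bar\z=0$ the equation of $C$ is
\begin{equation}\label{segremodel}
\bar w=w-2iz\bar z-i\z\bar z^2 .
\end{equation}

\begin{proposition}\label{perturb}
There are a neighborhood $U$ of $0$ in $M$ and biholomorphic germs $\kappa_p:(\CC^3,0)\to(\CC^3,p)$, depending real-analytically on $p\in U$, such that $M_p:=\kappa_p^{-1}(M)$ has the form $v=P+O_3$. The map $\kappa_0$ is the identity on $\{\z=0\}$.
\end{proposition}

\begin{proof}
The complex plane through $p$ parallel to $\{\z=0\}$ meets $M$ in a strictly pseudoconvex hypersurface of that plane. An affine change, the removal of a term $\re(\mathrm{const}\cdot z^2)$ and a dilation give a parameterization $\sigma_p$ of the plane in which this hypersurface is $v=|z|^2+O_3$. These operations are analytic in $p$, and $\sigma_0(z,w)=(z,0,w)$.

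Let $S_p$ be the Segre map of $\sigma_p$. The equation of $\sigma_p^{-1}(M)$ is $\bar w=w-2iz\bar z+O_3$, so $S_p\circ\sigma_p=(z+O_2,\,O_1,\,w+O_3)$. Hence the map
\[
T_p(z,\z,w):=S_p(\sigma_p(z,w))+(0,\z,0)=(z+O_2,\ \z+O_1,\ w+O_3)
\]
is invertible. By \eqref{germ}, the linear part of $S_0$ is $(z,\z+\mathrm{const}\cdot w,w)$. So $S_p$ is invertible at $p$ for all $p$ near $0$, and we put $\kappa_p:=S_p^{-1}\circ T_p$.

Then $\kappa_p(z,0,w)=\sigma_p(z,w)$ and $S_p\circ\kappa_p=T_p$. By \eqref{segre}, the equation of $M_p$ on $\bar\z=0$ agrees with \eqref{segremodel} up to $O_3$. Thus the real series $(\rho\circ\kappa_p)|_C$ is $O_3$ on $\bar\z=0$, and hence on $\z=0$. In particular it is $O(2)$. Now apply \eqref{unit} and Lemma \ref{cross}.
\end{proof}

\subsection{Initial terms of a map}

\begin{proposition}\label{initial}
An equivalence, fixing $0$, between two hypersurfaces of the form $v=P+O_3$ can be written as
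\[
\Lambda_\lambda\circ(\id+X_1+X_2+\cdots),\qquad X_m\text{ of weight }m .
\]
\end{proposition}

\begin{proof}
Let $f_k,g_k,h_k$ be the parts of weight $k$ of the components of the map. On the source we have
\begin{equation}\label{basic}
\im h=P(f,g,\bar f,\bar g)+\Phi^*(f,g,\bar f,\bar g,\re h),\qquad\Phi^*=O_3 .
\end{equation}
Suppose that $n:=\min(\ord h_0,\,2\ord f_0)$ is finite. Setting $z=u=0$ gives $\im h_0(\z)=|f_0(\z)|^2+O(n+1)$. In degree $n$ the left side has only pure terms and the right side only mixed ones. So both vanish in that degree, contrary to the choice of $n$. Thus $f_0=h_0=0$. The right side of \eqref{basic} is then $O_2$, so $h_1=0$.

Write $f_1=\alpha(\z)z$ and $h_2=\nu(\z)w+\delta(\z)z^2$. In weight $2$, \eqref{basic} is
\[
\im\bigl(\nu\cdot(u+iP)+\delta z^2\bigr)=P(\alpha z,g_0,\bar\alpha\bar z,\bar g_0).
\]
The coefficient of $u$ shows that $\nu$ is a real constant, which is nonzero by invertibility. Setting $\bar z=\bar\z=0$ gives $\delta=0$. Setting only $\bar\z=0$ gives, with $\lambda:=\alpha(0)$,
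\[
\nu\bigl(z\bar z+\tfrac12\z\bar z^2\bigr)=\bar\lambda\,\alpha(\z)z\bar z+\tfrac12\bar\lambda^2g_0(\z)\bar z^2 .
\]
Hence $(f_1,g_0,h_2)=\Lambda_\lambda$.
\end{proof}

\subsection{The homological equation and formal normalization}
We call the monomials
\[
z^k\z^l\bar z^\alpha\ \ (\alpha\le2),\qquad
z^3\bar\z,\quad z^4\bar\z,\quad z^3\bar z\bar\z,\quad z^4\bar z\bar\z,\quad z^3\bar z^3
\]
and their conjugates \emph{forbidden}. Let $\cI$ be the space of complex series in $z,\z,\bar z,\bar\z,u$ in which the coefficient of each forbidden monomial (a series in $u$) is zero. Every divisor of a forbidden monomial is forbidden. So \emph{$\cI$ is an ideal, generated by monomials in $z,\z,\bar z,\bar\z$}. It is graded by weight and stable under $\partial_u$.

A \emph{normal chart} at $p\in M$ is the inverse of a formal normalizing transformation for $(M,p)$.

\begin{lemma}\label{criterion}
An invertible map $\chi:(\CC^3,0)\to(\CC^3,p)$ is a normal chart if and only if $(\rho\circ\chi)|_C\in\cI$.
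\end{lemma}

\begin{proof}
By \eqref{unit}, the condition says that $\chi^{-1}(M)$ is $v=P+\Phi$ with $\Phi\in\cI$, which is \eqref{nf}. In that case $\Phi|_{\bar\z=0}$ is divisible by $\bar z^3$ and contains none of $\bar z^3,\bar z^4,z\bar z^3,\z\bar z^3$. Lemma \ref{cross} then gives the remaining requirement $\Phi\in\m^5$.
\end{proof}

For a vector field $X=(f,g,h)$, not necessarily vanishing at $0$, put
\[
\iota(X):=\bigl(\re h,\ f,\ g,\ f_z,\ f_w,\ \tfrac12\re h_{ww}\bigr)(0)\in\RR\times\CC^4\times\RR=\RR^{10}.
\]
The six entries depend only on the parts of $X$ of weights $-2,-1,0,0,1,2$, respectively.

\begin{proposition}\label{homological}
For every real series $\Psi(z,\z,\bar z,\bar\z,u)$ and every $\varepsilon\in\RR^{10}$ there is exactly one vector field $X$ with
\[
\cL X-\Psi\in\cI,\qquad\iota(X)=\varepsilon .
\]
Each Taylor coefficient of $X$ is a real-linear function of $\varepsilon$ and of finitely many coefficients of $\Psi$.
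\end{proposition}

\begin{proof}
The series $R:=\cL X-\Psi$ is real, and each forbidden monomial or its conjugate is free of $\z$. So $R\in\cI$ if and only if $R|_{\z=0}\in\cI$. Since $\cI$ is generated by monomials not involving $u$, we may test this with either $u$ or $\bar w=u-iP$ as the last variable. We split the conditions into three groups:
\begin{itemize}
\item[(i)] $R|_{\z=\bar\z=0}\in\cI$;
\item[(ii)] the monomials $z^3\bar\z,\ z^4\bar\z,\ z^3\bar z\bar\z,\ z^4\bar z\bar\z$ are absent from $R$;
\item[(iii)] the monomials $z^k\bar z^\alpha\bar\z^\beta$ with $k\le2$, $\beta\ge1$ are absent from $R$.
\end{itemize}
In (ii) and (iii) we use $\bar w$. Condition (i) does not depend on the choice, and there we use $u$.

By \eqref{L},
\begin{equation}\label{Lslice}
\cL X|_{\z=0}=A\bigl(z,0,\bar w+2iz\bar z+iz^2\bar\z;\ \bar z+z\bar\z\bigr)+\bar A(\bar z,\bar\z,\bar w;\ z).
\end{equation}
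The second summand is an arbitrary series of degree at most $2$ in $z$. So (iii) just expresses the terms of $A$ divisible by $\z$ through $A|_{\z=0}$ and $\Psi$. Conditions (i), (ii) and the value $\iota(X)$ involve only $A|_{\z=0}$, which we now determine.

Put
\[
c(z,\bar z,u):=A(z,0,u+iz\bar z;\bar z)=\sum c_{kl}(u)z^k\bar z^l .
\]
Then $A(z,0,w;q)=c(z,q,w-izq)$. The only constraint on $c$ is that this have degree at most $2$ in $q$:
\begin{equation}\label{rec}
\sum_{n=0}^{\min(k,l)}\frac{(-i)^n}{n!}\,c^{(n)}_{k-n,\,l-n}=0\qquad(l\ge3).
\end{equation}
Thus the $c_{kl}$ with $l\le2$ are arbitrary and determine the others. In particular,
\begin{equation}\label{three}
c_{13}=ic_{02}',\qquad c_{23}=ic_{12}'+\tfrac12c_{01}'',\qquad
c_{33}=ic_{22}'+\tfrac12c_{11}''-\tfrac i6c_{00}''' .
\end{equation}

Write $\doteq$ for equality up to a summand computed from $\Psi$ alone. Condition (i) is
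\begin{equation}\label{skew}
c_{kl}+\bar c_{lk}\doteq0\quad(l\le2),\qquad\qquad\re c_{33}\doteq0 .
\end{equation}
For $k\ge3$ the first relation gives $c_{kl}$ in terms of $c_{lk}$, which \eqref{rec} expresses through the nine series with both indices at most $2$. Among these nine, since $\Psi$ is real, it leaves free exactly
\[
c_{01},\quad c_{02},\quad c_{12},\quad\text{and}\quad\gamma_k:=\im c_{kk}\quad(k=0,1,2).
\]
The coefficient of $\bar\z$ in the first summand of \eqref{Lslice} is $z\,c_{\bar z}(z,\bar z,\bar w+iz\bar z)$. So (ii) is
\[
c_{21}\doteq0,\qquad c_{31}\doteq0,\qquad 2c_{22}+ic_{11}'\doteq0,\qquad 2c_{32}+ic_{21}'\doteq0 .
\]
By \eqref{skew} and \eqref{three}, these four equations and $\re c_{33}\doteq0$ become
\begin{equation}\label{system}
c_{12}\doteq0,\qquad c_{02}'\doteq0,\qquad 2i\gamma_2-\gamma_1'\doteq0,\qquad
c_{01}''\doteq-ic_{12}',\qquad\gamma_0'''\doteq6\gamma_2' .
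\end{equation}
This system is solved by integration. The free constants are the values at $0$ of $\gamma_0,\gamma_0',\gamma_0'',\gamma_1,c_{01},c_{01}',c_{02}$. Choosing them is the same as choosing
\[
\iota(X)\doteq\bigl(2\gamma_0,\ c_{01},\ 2c_{02},\ \gamma_0'+i\gamma_1,\ c_{01}',\ \gamma_0''\bigr)(0),
\]
where we used $f_z(0)=c_{11}(0)-ic_{00}'(0)$. Each coefficient of $X$ was obtained by finitely many real-linear operations.
\end{proof}

Let $B:=U\times\GG$. This is a real-analytic manifold of dimension $10$.

\begin{proposition}\label{formal}
For each $b=(p,\lambda,a,r)\in B$ there is exactly one normal chart $\chi_b$ at $p$ with $J(\kappa_p^{-1}\circ\chi_b)=(\lambda,a,r)$. Every normal chart at a point of $U$ is one of these. The Taylor coefficients of $\chi_b$ are real-analytic functions on $B$.
\end{proposition}

\begin{proof}
By Lemma \ref{cross}, a normal form of $M$ is of the type $v=P+O_3$. So by Proposition \ref{initial} every normal chart at $p$ can be written as
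\[
\chi=\kappa_p\circ\Lambda_\lambda\circ(\id+X_1+X_2+\cdots).
\]
Any such expression is an invertible map. Prescribing $J(\kappa_p^{-1}\circ\chi)\in\GG$ amounts to prescribing $\lambda$, $\iota(X_1)$ and $\iota(X_2)$, while $\iota(X_m)=0$ for $m\ge3$.

The hypersurface $\Lambda_\lambda^{-1}(M_p)$ has a defining function $\tau=P-v+O_3$ whose coefficients are analytic in $b$. By Lemma \ref{criterion}, $\chi$ is normal if and only if
\[
\bigl(\tau\circ(\id+X_1+X_2+\cdots)\bigr)\big|_C\in\cI .
\]
This series is $O_3$, and its part of weight $m+2$ is $\cL X_m-\Psi_m$. Here $\Psi_m$ is real, and each of its coefficients is a polynomial in finitely many coefficients of $\tau,X_1,\dots,X_{m-1}$ and their conjugates. So Proposition \ref{homological} determines $X_1,X_2,\dots$ in turn, with coefficients analytic in $b$. The solution at step $m$ does have weight $m$, because its part of weight $m$ solves the same problem.
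\end{proof}

\section{Convergence of the normal form}

It remains to prove the following theorem and to deduce Theorem \ref{main} from it.

\begin{theorem}\label{converge}
Every formal normalizing transformation of a real-analytic everywhere $2$-nondegenerate hypersurface in $\CC^3$ converges.
\end{theorem}

\subsection{Proof of Theorem \ref{converge}}
By Proposition \ref{formal}, it suffices to consider the maps $\chi_b^{-1}$.

\smallskip
\noindent\textbf{Step I: translation as a vector field on $B$.}
We show that there is a real-analytic vector field $V$ on $B$ such that
\begin{equation}\label{V}
V\chi_b=\partial_w\chi_b .
\end{equation}
Here tangent vectors to $B$ act on each Taylor coefficient of $\chi_b$, including the constant term $p$.

Fix $b$, and consider the real vector space of formal vector fields
\[
\cT_b:=\Bigl\{X:\ \bigl((X+\bar X)(\rho\circ\chi_b)\bigr)\big|_C\in\cI\Bigr\}.
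\]
We claim that $\iota$ is injective on $\cT_b$. Indeed, $\rho\circ\chi_b$ is a unit times $P+\Phi-v$, where $\Phi\in\cI$ and $\Phi=O_3$. Since $\cI$ is an ideal, $X\in\cT_b$ means that
\[
\cL X+\bigl((X+\bar X)\Phi\bigr)\big|_C\in\cI .
\]
If $X\neq0$, let $X_m$ be its nonzero part of lowest weight. The terms of weight $m+2$ give $\cL X_m\in\cI$. Then $\iota(X_m)\ne0$ by Proposition \ref{homological}, and so $\iota(X)\ne0$.

Now differentiate the relation $(\rho\circ\chi_b)|_C\in\cI$ in two ways. Differentiation in $u$ shows that $\partial_w\in\cT_b$. Differentiation along $\xi\in T_bB$ shows, by the chain rule, that
\[
X_\xi:=(\chi_b')^{-1}\,\xi\chi_b\in\cT_b ,
\]
where $\chi_b'$ is the Jacobian matrix in $Z$. If $X_\xi=0$, then $\xi\chi_b=0$. Since $b$ is recovered from the $2$-jet of $\chi_b$ by the analytic formulas $p=\chi_b(0)$ and $(\lambda,a,r)=J(\kappa_p^{-1}\circ\chi_b)$, this forces $\xi=0$.

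Thus $\xi\mapsto\iota(X_\xi)$ is an injective linear map $T_bB\to\RR^{10}$. As $\dim B=10$, it is an isomorphism, and it depends analytically on $b$. Let $V(b)$ be the preimage of $\iota(\partial_w)$. Then $X_{V(b)}=\partial_w$ by the injectivity of $\iota$ on $\cT_b$. This is \eqref{V}.

\smallskip
\noindent\textbf{Step II: convergence in $w$.}
Write $\chi_b=\sum\chi_{kln}(b)z^k\z^lw^n$. Equation \eqref{V} says that $(n+1)\chi_{k,l,n+1}=V\chi_{kln}$ on $B$. Therefore
\[
\chi_{kl}(t):=\sum_n\chi_{kln}(b)\,t^n=\sum_n\frac{t^n}{n!}\,(V^n\chi_{kl0})(b)
\]
is the Taylor series of $t\mapsto\chi_{kl0}(\exp(tV)\,b)$. The flow of an analytic vector field is analytic, so each series $\chi_{kl}$ converges.

\smallskip
\noindent\textbf{Step III: recovering the map.}
By Step II, the germ
\[
\sigma(z,w):=\chi_{00}(w)+\chi_{10}(w)z+\chi_{20}(w)z^2
\]
is holomorphic. The vector $\sigma_w(0)=\partial_w\chi_b(0)$ lies outside the complex tangent, so the Segre map $S_\sigma$ is defined, and \eqref{segre} holds for $\chi=\chi_b$. On the other hand, the first line of \eqref{nf} says that on $\bar\z=0$ the equation of $\chi_b^{-1}(M)$ agrees with \eqref{segremodel} up to $O(\bar z^3)$. Comparing the two gives $S_\sigma\circ\chi_b=\id$. Hence $\chi_b^{-1}=S_\sigma$ is holomorphic. \qed

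\subsection{Proof of Theorem \ref{main}}
Take any coordinates \eqref{germ} centered at $p$. Lemma \ref{twojet} applies to $M$, to $C$ and to every normal form. It also applies to $M_0$, which has the form $v=P+O_3$ and agrees with $M$ on $\{\z=0\}$. So $J$ is multiplicative on all the maps below.

Since $\kappa_0$ is the identity on $\{\z=0\}$, we have $J(\kappa_0)=(1,0,0)$. By Proposition \ref{formal}, $J$ is therefore a bijection from the normal charts at $0$ onto $\GG$. As $J(\chi^{-1})=J(\chi)^{-1}$, the same holds for the formal normalizing transformations. All of them are holomorphic by Theorem \ref{converge}. This proves existence and the first assertion of (b).

Apply this to $M=C$. The elements of $G$ are normalizing transformations for $C$, so $J$ is injective on $G$. By \eqref{onto}, $J:G\to\GG$ is an isomorphism, and $\dim G=5$. For general $M$, let $H\cdot\psi$ be the normalizing transformation with $J(H\cdot\psi)=J(H)J(\psi)$. This is a simply transitive right action of $G$. Moreover, $J(H\circ\psi^{-1})=(1,0,0)$ holds exactly when $J(H)=J(\psi)$. This gives the factorization and completes (b).

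Finally, let $H_1,H_2$ be normalizing transformations which induce the same map on $T_pM/K_p$. Then $H_2\circ H_1^{-1}$ has the form \eqref{jet} with $\lambda=1$ and $a=0$. So the last components $h$ of $H_1$ and $\hat h$ of $H_2$ satisfy
\[
\hat h=h+\mu h^2+O(3).
\]
In any coordinates, their second derivatives at $p$ in a transverse direction $\eta$ differ by $2\mu\,dh(\eta)^2$, and $dh(\eta)\ne0$. If these derivatives agree, then $\mu=0$. Hence $J(H_1)=J(H_2)$ and $H_1=H_2$, which completes (a). \qed

\begin{remark}
The side condition $f_w(0)=0$ on $\tilde H$ is the one used in \cite{FMT}. In \cite{KK} the same parameter is fixed by $f_{zz}(0)=0$. Either choice works, since the weight $1$ field of Section \ref{sec:group} has $f_w(0)=a$ and $f_{zz}(0)=2i\bar a$. The chains, that is, the curves $t\mapsto\chi_b(0,0,t)$, appear here as a by-product: by Step II they are the projections to $M$ of the trajectories of $V$.
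\end{remark}

\end{document}
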